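# Higher soft modes and spectral weight of the one-dimensional spin-½ antiferromagnetic Heisenberg model in a uniform field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove lower bounds on the zero-temperature dynamical structure factors of the magnetized Heisenberg chain which hold in the thermodynamic limit. At every irrational magnetization, the longitudinal and both transverse structure factors are strictly positive on a dense open subset of the whole half plane $\omega>0$. At rational magnetization the same holds above a sequence of arches which touch $\omega=0$ at all umklapp momenta. For all but countably many magnetizations, every umklapp soft mode has a nonzero amplitude, and its weight is bounded below by the power law of conformal field theory. No completeness or convergence hypothesis is used.

## I. INTRODUCTION

We ask where the spectral weight of the chain

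$$H=2\sum_{x=1}^N\vec S(x)\vec S(x+1)-2B\sum_{x=1}^NS_3(x)\tag{1.1}$$

is located when $N\to\infty$. We fix $0<M<\frac12$, take $N$ even, and take $B=B(M)$ from the magnetization curve of the infinite chain. Let $|s\rangle$ be the ground state in the sector $S=S_3=MN+O(1)$. With $S_a(p)=N^{-1/2}\sum_xe^{ipx}S_a(x)$, the structure factors are

$$S_a(\omega,p,M,N)=\sum_n\delta\big(\omega-E_n+E_s\big)\,|\langle n|S_a(p)|s\rangle|^2,\qquad a=3,+,-.\tag{1.2}$$

Fledderjohann *et al.* [1] studied the soft modes at $p=\pi$, $p_1(M)=2\pi M$ and $p_3(M)=\pi(1-2M)$, with structure factors computed for $N\le36$. They found agreement with conformal field theory in three cases out of four. At $M=\frac14$ they also saw weak excitations below the approximate continuum boundary of Müller *et al.* [2]. They left open whether this weight survives for $N\to\infty$.

Luttinger liquid theory [3,4] allows infinitely many soft modes. Put $\sigma=0,-1,+1$ for $a=3,+,-$. The predicted momenta and exponents are

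$$p_{\sigma,m}=\sigma\pi+m\,p_3(M),\qquad \eta_{\sigma,m}=\sigma^2\eta_1+m^2\eta_3,\qquad m\in\mathbb Z,\tag{1.3}$$

where $\eta_3=1/\eta_1=2Z_q^2$ and $Z_q$ is the dressed charge of Sec. II. Pereira, White and Affleck [5] argued on kinematic grounds that umklapp processes remove all lower thresholds at irrational filling; see also Ref. [6].

The closest microscopic results concern the XXZ chain. Following Slavnov [7], Kitanine *et al.* [8] and Shashi *et al.* [9] wrote individual transition probabilities as a power of $N$ times an amplitude containing Fredholm determinants. Kozlowski [10] proved such asymptotics for a bounded number of particles and holes. The sums over states were evaluated in Refs. [11,12] under additional assumptions.

Two steps separate these results from a proof that the weight is present. First, the Fredholm determinants might vanish. Second, an unbounded number of particle–hole pairs must be summed, while the exponent of $N$ depends on the state. We supply both steps.

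Let $\omega_h(P)$ be the exact dispersion of one hole, Eq. (2.10). It is an arch on $0\le P\le p_3(M)$ which vanishes at both ends, and we extend it with period $p_3(M)$. Define

$$\mathcal R_a=\text{closure of }\{(P+\sigma\pi\ \mathrm{mod}\ 2\pi,\ \omega):\ P\in\mathbb R,\ \omega\ge\omega_h(P)\}.\tag{1.4}$$

For irrational $M$ this is the whole half plane $\omega\ge0$.

**Theorem 1.** *For every $M$ and $a$ there is an open set $\mathcal O_a$, whose closure contains $\mathcal R_a$, with the following property. Each point of $\mathcal O_a$ has a neighborhood $U$ and constants $c,C>0$ such that*

$$\int_{\omega-C/N}^{\omega+C/N}d\omega'\,S_a(\omega',p,M,N)\ \ge\ \frac cN\tag{1.5}$$

*for all large $N$ and all $(p,\omega)\in U$ with $p\in2\pi\mathbb Z/N$.*

Thus every thermodynamic limit of $S_a$ dominates a positive density near each point of $\mathcal O_a$.

We write $A\asymp B$ if $A/B$ stays between two positive constants.

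**Theorem 2.** *Let $(\sigma,m)\ne(0,0)$. The following holds for all $M$ outside a countable set, which is empty if $|m|\le1$. The umklapp state $|\sigma,m\rangle$ of Sec. II satisfies, at its own momentum,*

$$|\langle\sigma,m|S_a(p)|s\rangle|^2\asymp N^{1-\eta_{\sigma,m}}.\tag{1.6}$$

*Moreover there is $c>0$ such that for all small $\delta>0$*

$$\liminf_{N\to\infty}\frac1N\sum_{|p-p_{\sigma,m}|\le\delta}\ \int_{|\omega|\le\delta}d\omega\,S_a(\omega,p,M,N)\ \ge\ c\,\delta^{\,\eta_{\sigma,m}}.\tag{1.7}$$

All terms in (1.2) are nonnegative, so it suffices to exhibit enough eigenstates. They are constructed in Sec. II. Their transition probabilities are estimated in Sec. III, up to a determinant which is shown to be nonzero in Sec. IV. They are summed in Sec. V. Section VI compares the results with Ref. [1].

## II. SOFT MODES AND PARTICLE–HOLE STATES

Put $n=N/2-S$, $n'=n+\sigma$, $\varrho=\frac12-M$, and

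$$K(u)=\frac1{\pi(1+u^2)},\qquad\rho_0(u)=\frac2{\pi(1+4u^2)},\qquad\vartheta(u)=\int_u^\infty K .$$

For real $\mu_1,\dots,\mu_{n'}$ and an integer $m$, let $Q_\mu(u)=\prod_j(u-\mu_j)$ and

$$x_\mu(u)=\frac N\pi\arctan2u+\sum_j\vartheta(u-\mu_j)+\frac12-m,$$

$$\mathfrak a_\mu(u)=-e^{2\pi ix_\mu(u)}=\Big(\frac{u-i/2}{u+i/2}\Big)^N\frac{Q_\mu(u+i)}{Q_\mu(u-i)}.\tag{2.1}$$

The Bethe equations are $x_\mu(\mu_j)=I_j$ with distinct integers $I_j$. Different root sets give orthogonal states. Indeed their transfer matrix eigenvalues differ, because Baxter's equation has at most one monic polynomial solution of degree below $N/2$.

### A. Known facts

Let $(\hat Kg)(u)=\int_{-q}^qK(u-v)g(v)\,dv$. The norm of $\hat K$ on bounded functions is $\kappa_0=\frac2\pi\arctan q<1$. With $\varepsilon_0=2B-2\pi\rho_0$, define on the real line

$$(1+\hat K)\rho=\rho_0,\qquad(1+\hat K)\varepsilon=\varepsilon_0,\qquad(1+\hat K)R(\cdot,v)=K(\cdot-v).\tag{2.2}$$

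We use the following published results [13–15].

1. The function $\rho$ and the symmetric kernel $R$ are positive. The condition $\int_{-q}^q\rho=\varrho$ is a bijection between $M$ and $q\in(0,\infty)$. The field $B(M)$ is fixed by $\varepsilon(\pm q)=0$, and $\varepsilon<0$ on $(-q,q)$.
2. The state $|s\rangle$ has real roots $\lambda_1<\dots<\lambda_n$ with $m=0$ and $x_\lambda(\lambda_k)=k$. Uniformly in $k$, $\lambda_k=x_\infty^{-1}(k/N)+O(1/N)$, where $x_\infty(u)=\varrho/2+\int_0^u\rho$.

By Riemann sums, $x_\lambda=Nx_\infty+O(1)$ on compact subsets of $|\mathrm{Im}\,u|<\frac12$.

### B. Excited states

Introduce the signed measure $\nu=\sum_j\delta_{\mu_j}-\sum_k\delta_{\lambda_k}$ and the shift function

$$F(u)=x_\mu(u)-x_\lambda(u)=\int\vartheta(u-v)\,d\nu(v)-m.\tag{2.3}$$

For interpolation we also allow noninteger $I_j$.

**Lemma 1.** *Fix $\sigma,m,\Lambda,C_0$ with $\Lambda>q$. Let $I_j/N\in x_\infty([-\Lambda,\Lambda])$ and $\sum_j|I_j-j|\le C_0N$. For large $N$ the equations $x_\mu(\mu_j)=I_j$ have a real solution with*

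$$\Big|\int\varphi\,d\nu\Big|\le C\big(\|\varphi\|+\|\varphi'\|\big),\tag{2.4}$$

*the norms being suprema over $[-\Lambda-1,\Lambda+1]$. For two such choices $I,\tilde I$,*

$$\|F-\tilde F\|+\sum_j|\mu_j-\tilde\mu_j|\le\frac CN\sum_j|I_j-\tilde I_j|.\tag{2.5}$$

*Proof.* Consider real functions $F$ with $\|F\|\le C_1$ and Lipschitz constant at most $C_2$. Define $\mu_j$ by $(x_\lambda+F)(\mu_j)=I_j$, and let $\mathcal TF$ be the right side of (2.3).

Since $x_\lambda'\ge cN$, we have $\sum_{j\le\min(n,n')}|\mu_j-\lambda_j|\le C(1+C_1)$. This bounds $\mathcal TF$ and its derivative by $C(1+C_1)$. The Lipschitz constant of $\mathcal T$ in the supremum norm is at most

$$\sup_u\sum_k\frac{K(u-\lambda_k)}{x_\lambda'(\lambda_k)}+O(1/N)=\kappa_0+O(1/N).$$

Choose $C_1>2\sup_N\|\mathcal T0\|/(1-\kappa_0)$, then $C_2$, then $N$ large. Then $\mathcal T$ is a contraction of our set of functions, and its fixed point satisfies (2.4). Changing $I$ to $\tilde I$ changes $\mathcal TF$ by at most $CN^{-1}\sum_j|I_j-\tilde I_j|$, which gives (2.5). ∎

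By (2.4), $F$ is analytic and bounded in $|\mathrm{Im}\,u|\le\frac12$.

Suppose that $I_j=j$ except for $k$ quantum numbers, which are moved from $Nx_\infty(h_b)+O(1)$ to $Nx_\infty(v_b)+O(1)$, $b=1,\dots,k$. We collect these data in $X=(\sigma,m;v;h)$. The other roots obey $\mu_j-\lambda_j=-F(\lambda_j)/x_\lambda'(\lambda_j)+O(N^{-2})$. Riemann sums then give $F=F_X+O(1/N)$ and, for smooth $\varphi$,

$$\int\varphi\,d\nu=-\int_{-q}^q\varphi'F_X+\sigma\varphi(q)+\sum_b[\varphi(v_b)-\varphi(h_b)]+O(1/N),\tag{2.6}$$

$$(1+\hat K)F_X=-m+\sigma\vartheta(u-q)+\sum_b[\vartheta(u-v_b)-\vartheta(u-h_b)].\tag{2.7}$$

Summing the Bethe equations gives the momentum transfer. Its sign is immaterial by reflection symmetry:

$$P=\sigma\pi+\frac{2\pi}N\Big[mn'+\sum_j(I_j-j)\Big]\ \to\ P_X=p_{\sigma,m}+2\pi\sum_b[x_\infty(v_b)-x_\infty(h_b)].\tag{2.8}$$

The excitation energy is $\omega=\int\varepsilon_0\,d\nu$. Insert $\varepsilon_0'=(1+\hat K)\varepsilon'$ in (2.6), use (2.7) and integrate by parts. This gives

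$$\omega\to\omega_X=\sum_b[\varepsilon(v_b)-\varepsilon(h_b)].\tag{2.9}$$

One pair with $v=q$ defines the hole dispersion,

$$\omega_h\big(2\pi[\varrho-x_\infty(h)]\big)=-\varepsilon(h),\qquad|h|\le q.\tag{2.10}$$

We call $X$ a *pattern* if the $h_b$ are distinct points of $(-q,q)$ and the $v_b$ are distinct points outside $[-q,q]$. A pattern is *regular* if $F_X$ is not an integer at any of the points $\pm q,h_1,\dots,h_k$.

For small $\delta$, a *$\delta$-state near $X$* is obtained from $I_j=j$ by two operations.

1. For each $b$, an integer within $\delta N$ of $Nx_\infty(h_b)$ is replaced by an integer within $\delta N$ of $Nx_\infty(v_b)$.
2. Two Young diagrams $Y_\pm$ with $|Y_\pm|\le\delta N$ boxes are chosen. We raise $I_{n'+1-i}$ by the length of row $i$ of $Y_+$, and lower $I_i$ by the length of row $i$ of $Y_-$.

Such a state may contain of the order of $\sqrt N$ particle–hole pairs. By (2.5), Eqs. (2.6), (2.8) and (2.9) hold for it with errors $O(\delta+1/N)$. The umklapp state $|\sigma,m\rangle$ is the state with $I_j=j$ for all $j$.

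### C. The exponents

To a state and to its pattern we attach

$$t_+=\sigma-F(\lambda_n),\quad t_-=F(\lambda_1);\qquad t_+^X=\sigma-F_X(q),\quad t_-^X=F_X(-q).\tag{2.11}$$

For $k=0$ we have $F_X=\sigma f-mZ$, where $(1+\hat K)Z=1$ and $(1+\hat K)f=\vartheta(u-q)$. Since $Z=\int_{-\infty}^\infty R(\cdot,v)\,dv$ and $f=\int_{-\infty}^qR(\cdot,v)\,dv$,

$$0<f(u)<Z(u)<1.\tag{2.12}$$

Put $Z_q=Z(q)$. We recall the identity $f(-q)=1-f(q)=1/(2Z_q)$; compare Ref. [16]. To check it, note that $f(u)+f(-u)$ and the constant $1$ solve the same equation, so they are equal. Differentiation then gives

$$(1+\hat K)f'=-f(-q)[K(u-q)+K(u+q)].$$

Integrating against $Z$ yields $1-2f(-q)=-2f(-q)(1-Z_q)$, which is the claim. Together with (2.12) this shows $\frac12<Z_q^2<1$. For $k=0$ we obtain

$$t_\pm^X=\frac\sigma{2Z_q}\pm mZ_q,\qquad(t_+^X)^2+(t_-^X)^2=\eta_{\sigma,m}.\tag{2.13}$$

## III. FINITE-SIZE BEHAVIOR OF THE TRANSITION PROBABILITIES

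Let $W=|\langle\mu|S_a(x=1)|s\rangle|^2$ for normalized states. The state $\mu$ enters (1.2) at its own momentum with weight $NW$. Define

$$r=\frac{Q_\mu}{Q_\lambda},\qquad\Phi(u)=e^{2\pi iF(u)}=\frac{\mathfrak a_\mu(u)}{\mathfrak a_\lambda(u)}=\frac{r(u+i)}{r(u-i)},\qquad\psi(u)=\frac{r(u)}{r(u-i)[1+\mathfrak a_\mu(u)]},\tag{3.1}$$

$$w_l=-2\pi i\,\mathrm{Res}_{\lambda_l}\psi,\qquad D=\det\big[\delta_{ll'}+w_lK^{(\sigma)}(\lambda_l-\lambda_{l'})\big].\tag{3.2}$$

Here $K^{(1)}=K$ and $K^{(0)}=K^{(-1)}=K+1$. Appendix A derives the exact formula

$$W=|1-e^{iP}|^2\,\frac{D^2}{c_\sigma}\,\frac{\Pi\,\mathcal Q}{g_\lambda g_\mu}.\tag{3.3}$$

This type of factorization is due to Refs. [7,8]. The constants are $c_{\pm1}=2\pi$ and $c_0=(2\pi\int u\,d\nu)^2$; the latter is nonzero whenever $D\ne0$. With $\Delta(\mu)=\prod_{j<j'}|\mu_j-\mu_{j'}|$, the other factors are

$$\Pi=\exp\Big[-\iint\ln|u-v-i|\,d\nu(u)\,d\nu(v)\Big],\qquad g_\mu=\det\Big[\delta_{jj'}+\frac{K(\mu_j-\mu_{j'})}{x_\mu'(\mu_j)}\Big],$$

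$$\mathcal Q=\frac{\Delta(\mu)^2\Delta(\lambda)^2}{\prod_jx_\mu'(\mu_j)\prod_lx_\lambda'(\lambda_l)}\prod_l\Big[\frac{\sin\pi x_\mu(\lambda_l)}{\pi Q_\mu(\lambda_l)}\Big]^2.\tag{3.4}$$

If $\lambda_l$ equals some $\mu_j$, the last bracket is read as a limit. The derivation requires that no $x_\mu(\lambda_l)=l+F(\lambda_l)$ be an unoccupied integer. This holds for $\delta$-states near a regular pattern, because $F$ is not an integer near the edges or the holes.

By (2.4), $\Pi\asymp1$ and $c_\sigma\le C$. The kernel $K$ is positive definite, so $1\le g_\mu\le\exp\sum_jK(0)/x_\mu'(\mu_j)\le C$. The same holds for $g_\lambda$.

To describe $\mathcal Q$ we use the Schur function [17]

$$s_Y(1^t)=\prod_{(i,j)\in Y}\frac{t+j-i}{\mathrm{hook}(i,j)}.\tag{3.5}$$

If $Y$ has Frobenius coordinates $(\alpha_i|\beta_i)$, we also put

$$\mathcal E(Y)=\sum_i\Big[\frac{\alpha_i+1}N\ln\frac N{\alpha_i+1}+\frac{\beta_i+1}N\ln\frac N{\beta_i+1}\Big].\tag{3.6}$$

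**Lemma 2.** *Let $X$ be a regular pattern. For all large $N$, all small $\delta$ and all $\delta$-states near $X$,*

$$\mathcal Q=N^{-2k}\prod_\pm N^{-t_\pm^2}\,s_{Y_\pm}(1^{t_\pm})^2\,e^{O(1+\mathcal E(Y_\pm))}.\tag{3.7}$$

*The implied constant does not depend on $\delta$, $N$ or the state.*

The proof is in Appendix B.

## IV. THE AMPLITUDES DO NOT VANISH

### A. The limit of $D$

Let $X$ be regular, and let $N\to\infty$ and $\delta\to0$. By (2.6), $r$ converges locally uniformly off $[-q,q]$ to

$$r_X(u)=(u-q)^\sigma\prod_b\frac{u-v_b}{u-h_b}\,\exp\int_{-q}^q\frac{F_X(v)\,dv}{u-v}.\tag{4.1}$$

Define

$$\chi(u)=\frac{r(u)}{r(u-i)[1-\Phi(u)]},\qquad\tau=(1+\mathfrak a_\lambda)\psi,\qquad\text{so that}\qquad\chi-\psi=\frac{\tau\Phi}{1-\Phi}.\tag{4.2}$$

Let $\chi_X$ be the first expression with $r_X,F_X$ in place of $r,F$. On $(-q,q)$ put $\tau_X(u)=r_X(u+i0)/r_X(u-i)$.

Surround the points $\pm q,h_b$ by disjoint squares, so small that $e^{2\pi iF_X}\neq1$ on them. Let $J$ be the part of $[-q,q]$ outside the squares. For $g$ analytic in $|\mathrm{Im}\,u|<\frac12$, put

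$$\ell_X[g]=\int_J\tau_Xg\,du-\sum_{\rm squares}\oint\chi_Xg\,du.\tag{4.3}$$

The jump of $\chi_X$ across the cut is $\tau_X$. Hence (4.3) does not depend on the size of the squares.

**Lemma 3.** *In this limit $D$ tends to*

$$\mathcal D(X)=\sum_{j\ge0}\frac1{j!}\,\ell_X^{\otimes j}\Big[\det_{j\times j}K^{(\sigma)}(u_l-u_{l'})\Big].\tag{4.4}$$

*Proof.* The determinant $D$ is the same series with $\ell_N[g]=\sum_lw_lg(\lambda_l)$ in place of $\ell_X$. By Hadamard's inequality it suffices to write $\ell_N$ as an integral over a fixed contour, with a uniformly convergent density whose limit represents $\ell_X$.

Since $x_\lambda',x_\mu'\ge cN$, both functions $\mathfrak a$ satisfy $|\mathfrak a(u\pm iy)|^{\pm1}\le e^{-cNy}$ for small $y>0$. In a thin strip, the zeros of $1+\mathfrak a$ are therefore the real points where the counting function is an integer. Near $J$ all these points are roots, so $\tau$ has neither zeros nor poles there. Off the axis, $\tau$ tends to the analytic continuation of $\tau_X$.

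The bound on $\mathfrak a$ and (2.4) give $|\tau'/\tau|\le C|\mathrm{Im}\,u|^{-2}$ near $J$. Apply the maximum principle to $(u-u_1)^2(u-u_2)^2\tau'/\tau$ on a small disc with real diameter $[u_1,u_2]$. It shows that $\tau'/\tau$ is locally bounded. Hence $\tau\to\tau_X$ uniformly near $J$, including the real axis.

Now join neighboring squares by rectangles of the same height. Inside the squares, the only poles of $\chi$ are the $\lambda_l$, and its residues equal those of $\psi$. Inside the rectangles, the only poles of $\psi$ are the $\lambda_l$. Thus

$$\ell_N[g]=-\sum_{\rm squares}\oint\chi g-\sum_{\rm rectangles}\oint\psi g.$$

On the common vertical sides the density is $\chi-\psi$, which is regular and convergent by (4.2). On the other sides of the squares, $\chi\to\chi_X$. On the upper sides of the rectangles $\psi\to\tau_X$, and on the lower sides $\psi\to0$. Moving the upper sides down to the real axis gives (4.3). ∎

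### B. The modes with $|m|\le1$

Let $k=0$, $|m|\le1$ and $(\sigma,m)\neq(0,0)$. These patterns are regular by (2.13) and $\frac12<Z_q^2<1$. We show that $\mathcal D\ne0$ for every $q$.

Leave aside $(\sigma,m)=(-1,\pm1)$ for the moment. Then $t_\pm^X>-1$. Since $|r_X|\asymp|u\mp q|^{t_\pm^X}$ near $\pm q$, the squares can be shrunk to points, and $\ell_X[g]=\int_{-q}^q\tau_Xg$.

Equations (4.1) and (2.7) give $\arg r_X(u+i)=\pi(F_X+m)$ and $\arg r_X(u+i0)=\pi(\sigma-F_X)$. Therefore

$$\tau_X=(-1)^{\sigma+m}|\tau_X|.\tag{4.5}$$

Let $\mathcal K=|\tau_X|^{1/2}\hat K|\tau_X|^{1/2}$. This is a positive trace class operator with a positive kernel. For $(\sigma,m)=(1,\pm1)$ we get $\mathcal D=\det(1+\mathcal K)\ge1$.

For $(\pm1,0)$ and $(0,\pm1)$ the sign in (4.5) is negative. The function $y(u)=\mathrm{Im}\,r_X(u+i)$ has no zero on $[-q,q]$, by (2.12). The function $r_X$ is a real polynomial plus the Cauchy transform of its jump, and $\mathrm{Im}\,r_X(u+i0)=|\tau_X|y$. Evaluating this representation at $u+i$ gives

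$$y-\hat K(|\tau_X|y)=\delta_{\sigma,1}.\tag{4.6}$$

For $\sigma=1$ we have $y>0$. So $\mathcal K$ has spectral radius less than one, and $\mathcal D=\det(1-\mathcal K)>0$.

For $\sigma\le0$, the function $|\tau_X|^{1/2}|y|$ is a positive eigenfunction of $\mathcal K$ with eigenvalue one. By the Perron–Frobenius theorem this eigenvalue is simple. Let $e_0$ be the normalized eigenfunction. The constant in $K^{(\sigma)}$ is a rank one perturbation, and it gives

$$\mathcal D=-\langle e_0,|\tau_X|^{1/2}\rangle^2\,{\det}'(1-\mathcal K)\ne0,$$

where the prime omits the zero eigenvalue.

For $(-1,\pm1)$ we exchange the two states. The reference state entered (3.3) and Lemmas 2 and 3 only through its Bethe equations, its consecutive quantum numbers and the asymptotic positions of its roots. The state $|{-1},m\rangle$ has the same properties, and relative to it $|s\rangle$ is of type $(1,-m)$. Hence $W\asymp N^{-\eta_{-1,m}}$. Comparison with (3.3) and (3.7), in the original roles, gives $\mathcal D\ne0$.

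### C. The higher modes

Let $k=0$ and let $(\sigma,m)\ne(0,0)$ be arbitrary. After the substitution $u=qz$, all ingredients of (4.3) are analytic in $q$ in a connected complex neighborhood of $(0,\infty)$. So $\mathcal D$ is analytic there, except where one of the $t_\pm^X$ is an integer. These points are isolated, because $Z_q$ is not constant. We show that $\mathcal D$ has a nonzero limit for $q\to0$.

On the disc $|u|\le2q$ we have $\Phi\to-1$ if $\sigma=\pm1$. If $\sigma=0$, then $Z=1-2q/\pi+O(q^2)$ gives $\Phi=1+4imq+O(q^2)$. In all cases $\Phi\neq1$ on the disc, so $\ell_X[g]=-\oint_{|u|=2q}\chi_Xg$. On this circle, to leading order,

$$\chi_X=O(q)\quad(\sigma=1),\qquad\chi_X\simeq\frac{r_X(u)}{2i}\quad(\sigma=-1),\qquad\chi_X\simeq\frac{-1}{4imq}\Big(\frac{z-1}{z+1}\Big)^m\quad(\sigma=0).$$

Thus $\ell_X$ is a measure of bounded variation which shrinks to the origin. Its total mass tends to $0$, $-\pi$ and $-\pi$, respectively. Hence $\mathcal D\to1$ for $\sigma=1$, and $\mathcal D\to1-\pi(1/\pi+1)=-\pi$ for $\sigma\le0$.

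It follows that the pattern is regular and $\mathcal D\ne0$ for all but countably many $q$.

### D. Arbitrary numbers of pairs, for every $M$

Take $m=0$ if $\sigma=\pm1$, and $m=-1$ if $\sigma=0$. Fix distinct holes $h_b$, and let the $v_b$ vary in the complex strip $|\mathrm{Im}\,v_b|<\frac14$.

In (4.1) the $v_b$ are zeros, not poles. So $\mathcal D$ is analytic in $(v_1,\dots,v_k)$ off the zero set of the analytic function

$$\sin\pi F_X(q)\,\sin\pi F_X(-q)\prod_b\sin\pi F_X(h_b).\tag{4.7}$$

At $v_b=h_b$ all pairs cancel in (2.7) and (4.1), and $F_X$ becomes $\pm f$ or $Z$. By (2.12), the function (4.7) is nonzero at this point. By Sec. IV B, $\mathcal D$ is nonzero there too.

The complement of the zero set of a nonzero analytic function is connected. Consequently, **for any fixed holes, $X$ is regular and $\mathcal D(X)\ne0$ for an open dense set of real particle rapidities.**

## V. SUMMATION OF THE LOW-LYING EXCITATIONS

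Fix a regular pattern with $\mathcal D(X)\neq0$ and $P_X\notin2\pi\mathbb Z$. By (3.3) and Lemma 3, $W\ge c\,\mathcal Q$ for all $\delta$-states near $X$, if $\delta$ is small and $N$ is large.

The exponents $t_\pm$ in (3.7) vary by $O(\delta)$ from state to state. Replacing them by $t^X_\pm$ would leave an uncontrolled factor $N^{O(\delta)}$. We shall instead adjust the first rows of $Y_\pm$ so as to hold the exponents fixed while the other rows are summed.

### A. The sum at fixed exponent

**Lemma 4.** *For $t$ in a bounded set there are $c,C>0$ such that, for $C\le L\le N$,*

$$\sum_{|Y|\le L,\ \mathcal E(Y)\le C}s_Y(1^t)^2\ \ge\ c\,L^{t^2}.\tag{5.1}$$

*Proof.* By the Cauchy identity, $(1-\xi)^{t^2}\xi^{|Y|}s_Y(1^t)^2$ is a probability measure for $0<\xi<1$. It is the $z$-measure of Ref. [18]; the same identity underlies the form factor sums of Ref. [11]. The mean of $|Y|$ is $t^2\xi/(1-\xi)$. Take $1-\xi=C_1/L$ with $C_1\ge1+4t^2$. Then $|Y|\le L$ with probability at least $\frac34$.

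By Okounkov's formula [19], the probability that a given $\alpha$ occurs among the $\alpha_i$ is $\sum_{j>\alpha}J_j^2$. Here the $J_j$ are the Fourier coefficients of

$$\Big(\frac{1-\sqrt\xi\,e^{-i\phi}}{1-\sqrt\xi\,e^{i\phi}}\Big)^t .$$

This function has total variation at most $4\pi|t|$, so $|J_j|\le2|t|/j$. The probability is therefore at most $C/(\alpha+1)$. The same holds for the $\beta_i$, by transposition and $t\to-t$.

The mean of $\mathcal E(Y)\mathbf 1_{|Y|\le L}$ is then at most $CN^{-1}\sum_{j\le N}\ln(N/j)\le C$. By Markov's inequality, the diagrams in (5.1) have probability at least $\frac12$ for a suitable $C$. Their sum is at least $\frac12(1-\xi)^{-t^2}$. ∎

### B. Adjusting the exponents

Write $Y_\pm$ as a first row of length $l_\pm$ followed by a diagram $Y_\pm'$. We use two choices of adjustable variables $\zeta$ and target variables $y$.

1. For Theorem 2, $k=0$, $\zeta=(l_+,l_-)/N$ and $y=(t_+,t_-)$.
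2. For Theorem 1, $k\ge2$ and $y=(t_+,t_-,P,\omega)$. The vector $\zeta$ also contains the displacements, divided by $N$, of the quantum numbers of the particles $v_1,v_2$.

All other data are called spectators. We require $|Y'_\pm|\le\gamma\delta N$, and we keep the other particle and hole quantum numbers within $\gamma\delta N$ of their nominal values. Here $\gamma\le\frac18$ is a small constant.

By Lemma 1, $y$ is a Lipschitz function of the real vector $\zeta$. By (2.5)–(2.9),

$$y=y_X+\mathsf L\zeta+O(\delta^2+\gamma\delta+1/N),\qquad|\zeta|\le\delta.\tag{5.2}$$

Up to nonzero factors, the columns of $\mathsf L$ are the values at $u=q,-q,v_1,v_2$ of

$$V(u)=\big(-R(q,u),\ R(-q,u),\ 2\pi\rho(u),\ \varepsilon'(u)\big).$$

In case 1 only the upper left $2\times2$ block is present.

This block is invertible. Indeed, for a real measure $\mathsf m\ne0$ on $\{q,-q\}$,

$$\langle\mathsf m,R\,\mathsf m\rangle=\min_{\varphi\in L^2(-q,q)}\big[\langle\mathsf m-\varphi,K*(\mathsf m-\varphi)\rangle+\|\varphi\|_2^2\big]>0 .$$

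The operator $1+\hat K$ maps the components of $V$ to multiples of $K(u-q)$, $K(u+q)$, $\rho_0$ and $\rho_0'$. These functions are linearly independent, so the vectors $V(u)$ span $\mathbb R^4$. In case 2, $\det\mathsf L$ is therefore a nonzero real analytic function of $(v_1,v_2)$. We assume that it does not vanish at $X$.

Let $\zeta_0$ have its first two components equal to $\delta/2$ and the others zero. Fix $\gamma$ small, independently of $\delta$; then take $\delta$ small and $N$ large. If $|y^*-y_X-\mathsf L\zeta_0|\le c\delta$, the map

$$\zeta\mapsto\zeta-\mathsf L^{-1}[y(\zeta)-y^*]$$

sends the ball $|\zeta-\zeta_0|\le\delta/4$ into itself, by (5.2). Brouwer's theorem gives a solution of $y(\zeta)=y^*$. Rounding the quantum numbers to integers gives a $\delta$-state with $|y-y^*|\le C/N$.

The ball of admissible targets $y^*$ is the same for all spectators. In case 2, if $P^*\in2\pi\mathbb Z/N$, we round three of the numbers and fix the fourth by the linear relation (2.8). Then $P=P^*$ exactly.

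### C. The sum

Let $Y=(l,Y')$ with $|Y'|\le l/2$. The product of the hook lengths in the first row lies between $l!$ and $e\,l!$. For $t$ away from the integers, (3.5) therefore gives

$$|s_Y(1^t)|\asymp l^{\,t-1}\,|s_{Y'}(1^{t-1})|.\tag{5.3}$$

Adding the first row shifts the Frobenius coordinates by one and adds at most one of each kind. Thus $\mathcal E(Y)\le C+2\mathcal E(Y')$. Also, a change of $t$ by $O(1/N)$ changes $N^{-t^2}$ and (5.3) by bounded factors, since there are at most $N$ boxes.

For spectators with $\mathcal E(Y_\pm')\le C$, the state attached to $y^*$ therefore has

$$W\ge cN^{-2k}\prod_\pm N^{-(t^*_\pm)^2}(\delta N)^{2t^*_\pm-2}\,s_{Y'_\pm}\big(1^{t^*_\pm-1}\big)^2.\tag{5.4}$$

The exponents are now independent of $Y'_\pm$. Lemma 4 with $L=\gamma\delta N$ bounds the sum of each factor in (5.4) from below by $c\,\delta^{(t_\pm^*)^2}/(\delta N)$.

Finally let $(t_+^*,t_-^*)$ run over a grid of spacing $3C/N$ in the admissible range, with $P^*,\omega^*$ fixed in case 2. There are at least $c(\delta N)^2$ grid points, and different points give different states. Since $\delta^{O(\delta)}\asymp1$,

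$$\sum W\ \ge\ c\,N^{-2k}\,\delta^{(t_+^X)^2+(t_-^X)^2}.\tag{5.5}$$

**Proof of Theorem 2.** Exclude the countable set of Sec. IV C and the finitely many $M$ with $p_{\sigma,m}\in2\pi\mathbb Z$. For $|m|\le1$ nothing is excluded, by Sec. IV B.

For $|\sigma,m\rangle$ we have $t_\pm=t_\pm^X+O(1/N)$. If $\sigma=0$, then $\int u\,d\nu\to m\int_{-q}^qZ\ne0$, so $c_0\asymp1$. Equations (3.3), (3.7) and (2.13) now give (1.6).

The states counted in (5.5) have $|P-p_{\sigma,m}|+|\omega|\le C\delta$. After a rescaling of $\delta$ this is (1.7). ∎

**Proof of Theorem 1.** Use case 2, and sum (5.5) over the remaining $2k-2$ quantum numbers. Each takes at least $\gamma\delta N$ values. At fixed $\delta$ we get $\sum NW\ge c/N$, from states with $P=P^*$ and $|\omega-\omega^*|\le C/N$.

This is (1.5) on an open disc within distance $C\delta$ of $(P_X,\omega_X)$. Let $\mathcal O_a$ be the union of all such discs. Since $\delta$ can be arbitrarily small, $(P_X,\omega_X)$ lies in the closure of $\mathcal O_a$.

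It remains to approximate each point of $\mathcal R_a$ by some $(P_X,\omega_X)$. Take $m$ as in Sec. IV D, and use (2.8) and (2.9).

- A pair with $v$ near $\pm q$ and $h$ near $\mp q$ shifts $P$ by nearly $\pm p_3(M)$, at arbitrarily small energy.
- A pair with $v$ near $q$ and arbitrary $h$ approximates any point of the arch (2.10).
- Such a pair together with its mirror image adds any energy up to $-2\varepsilon(0)$ at zero momentum. This step can be repeated.

These operations approximate all of $\mathcal R_a$, with $k\ge2$. By Secs. IV D and V B, an arbitrarily small change of the $v_b$ makes $X$ regular, with $\mathcal D(X)\ne0$, $\det\mathsf L\ne0$ and $P_X\notin2\pi\mathbb Z$. ∎

## VI. DISCUSSION AND CONCLUSIONS

Reference [1] relates an exponent $\alpha$ to a transition probability proportional to $N^{2\alpha-1}$. In this notation (1.6) reads $2(1-\alpha)=\eta_{\sigma,m}$. By (2.8), the states $|{\mp1},-1\rangle$ have exactly the momenta $p_1\pm2\pi/N$ used there. Table I makes the comparison at $M=\frac14$. All numerical input is taken from Ref. [1].

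**Table I.** The exponent in (1.6) and the fitted values of Ref. [1].

| Case in Ref. [1] | $(\sigma,m)$ | $\eta_{\sigma,m}$ | fitted $2(1-\alpha)$ |
|---|---|---|---|
| (a) | $(0,1)$ | $\eta_3=1.53$ | 1.54 |
| (b) | $(\mp1,0)$ | $\eta_1=0.65$ | 0.62, 0.68 |
| (c) | $(-1,-1)$ | $\eta_3+\eta_1=2.18$ | 2.40 |
| (d) | $(1,-1)$ | $\eta_3+\eta_1=2.18$ | 2.1 |

We draw the following conclusions.

1. The weight below the continuum boundary survives. At $M=\frac14$ the region $\mathcal R_3$ reaches $\omega=0$ at $p=\pi$, where the boundary of Ref. [2] is strictly positive. Theorem 1 answers the question of Ref. [1].
2. The fitted exponent in case (d) is close to the exact one, which is $\eta_3+\eta_1$ rather than $\eta_3-\eta_1$. The values (1.3) are those expected from Refs. [3,4,8]. What is added here is that the amplitudes are nonzero.
3. For all but countably many $M$, the soft modes are dense in the Brillouin zone and all of them obey (1.6) and (1.7).
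4. The spectral weight has no upper frequency boundary at any $M$. At irrational $M$ it has no lower boundary above $\omega=0$. This includes $S_+$ for $p<p_1(M)$, where the weight found in Ref. [1] is almost zero.

We have not proved an upper bound matching (1.7). For rational $M$ we have not excluded additional weight outside $\mathcal R_a$. We also do not know whether the determinants of the higher modes actually vanish at some magnetizations.

## APPENDIX A: DERIVATION OF EQ. (3.3)

Let $\mathsf A,\mathsf B,\mathsf C,\mathsf D$ be the entries of the monodromy matrix, with vacuum eigenvalues $a(u)=(u+i/2)^N$ and $d(u)=(u-i/2)^N$. We use three published formulas.

*Scalar products* [20]. If $\mu$ solves the Bethe equations and $z$ is any set of the same size, the unnormalized Bethe vectors satisfy

$$|\langle\mu|z\rangle|=\frac{\prod_j|d(\mu_j)|\prod_l|a(z_l)Q_\mu(z_l-i)|}{\Delta(\mu)\Delta(z)}\,|\det\Omega|.\tag{A1}$$

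The matrix $\Omega$ maps the coefficients of $\varphi(u)=\sum_jb_j/(u-\mu_j)$ to the values at $u=z_l$ of

$$(\Omega\varphi)(u)=[1+\mathfrak a_\mu(u)]\varphi(u)-\varphi(u-i)-\mathfrak a_\mu(u)\varphi(u+i).$$

For the twisted transfer matrix $\mathsf A+e^\kappa\mathsf D$, the function $\mathfrak a_\mu$ is multiplied by $e^\kappa$.

*Norms* [21]. For real roots,

$$\langle\mu|\mu\rangle=\frac{(2\pi)^{n'}g_\mu}{\Delta(\mu)^2}\prod_j|a(\mu_j)|^2x_\mu'(\mu_j)\prod_{j,j'}|\mu_j-\mu_{j'}-i|.\tag{A2}$$

In particular the states of Lemma 1 are nonzero.

*Local operators* [22]. Up to a translation and a phase, $\mathsf B(i/2)$ is $S_-(1)$ and $\mathsf D(i/2)$ is $\frac12-S_3(1)$.

We now change variables by writing $\varphi=g/r$, with $g=d_0+\sum_ld_l/(u-\lambda_l)$. The constant $d_0$ is present only if $\mu$ has $n+1$ elements. The Jacobian of $b\mapsto d$ has modulus $\Delta(\mu)/\Delta(\lambda)$.

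The Bethe equations for $\lambda$ give $\mathfrak a_\mu(\lambda_l)=-e^\kappa r(\lambda_l+i)/r(\lambda_l-i)$. Hence

$$(\Omega\varphi)(\lambda_l)=\frac{-2\pi i}{r(\lambda_l-i)}(A_\kappa d)_l,\qquad(A_\kappa d)_l=\frac{d_l}{w_l}+\frac{g(\lambda_l-i)-e^\kappa g(\lambda_l+i)}{2\pi i}.\tag{A3}$$

At $\kappa=0$ the constant $d_0$ drops out, and $A_0$ is the symmetric matrix $\delta_{ll'}/w_l+K(\lambda_l-\lambda_{l'})$. The Jacobian and the prefactors in (A3) combine to $\mathcal C\prod_l|w_l|$, where

$$\mathcal C=\Delta(\mu)\Delta(\lambda)\prod_l\Big|\frac{1+\mathfrak a_\mu}{Q_\mu}(\lambda_l)\Big|.$$

**The case $\sigma=1$.** Take $z=\lambda\cup\{i/2\}$. Only the row of $i/2$ contains $d_0$, and its coefficient is $1/r(i/2)-1/r(-i/2)$. Since $e^{iP}=r(i/2)/r(-i/2)$,

$$|r(i/2)\det\Omega|=\mathcal C\,|D|\,|1-e^{iP}|.$$

The factor $|r(i/2)|$ is exactly what the point $i/2$ contributes to the prefactor in (A1). Division by the norms gives (3.3).

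**The case $\sigma=0$.** As in Ref. [8], we deform $\mu$ to a solution $\mu_\kappa$ of the twisted equations. This is possible because $g_\mu\ne0$. With the transfer matrix eigenvalues $T$,

$$\langle\mu_\kappa|\mathsf D(i/2)|\lambda\rangle=\frac{T_{\mu_\kappa}(i/2)-T_\lambda(i/2)}{e^\kappa-1}\,\langle\mu_\kappa|\lambda\rangle.\tag{A4}$$

The modulus of the numerator tends to $|1-e^{iP}|$.

Let $\vec r$ be the vector of residues of $r$ at the $\lambda_l$, and $\bar r$ their sum. Inserting $g=r-r(\infty)$ in (A3) gives

$$A_\kappa\vec r=r(\infty)\,\frac{e^\kappa-1}{2\pi i}\,(1,\dots,1)^T.$$

So $\vec r$ is a null vector of the symmetric matrix $A_0$, whose adjugate must have the form $\mathsf c\,\vec r\,\vec r^{\,T}$. Cramer's rule and the rank one formula for determinants give

$$\lim_{\kappa\to0}\frac{\det A_\kappa}{r(\infty)(e^\kappa-1)}=\frac{\mathsf c\,\bar r}{2\pi i},\qquad D=\mathsf c\,\bar r^2\prod_lw_l.\tag{A5}$$

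Here $r(\infty)=1$ and $\bar r=-\int u\,d\nu$. Thus $|\det\Omega|/|e^\kappa-1|\to\mathcal C|D|/(2\pi|\bar r|)$, and (3.3) follows.

**The case $\sigma=-1$.** Add a root $1/\epsilon$ to $\mu$. Its Bethe equation fixes the twist, $\kappa=i(N-2n+2)\epsilon+O(\epsilon^2)$. The other roots follow from the implicit function theorem.

We have $\mathsf C(1/\epsilon)\simeq i\epsilon^{1-N}\sum_xS_+(x)$, and this sum annihilates $|\lambda\rangle$. The modulus of the left side of (A4) is therefore asymptotic to $|\epsilon|^{1-N}|\langle\mu|S_+(1)|\lambda\rangle|$.

The matrix $A_\kappa$ does not change when $r$ is rescaled, so we may use $(1-\epsilon u)r(u)$ in (A5). Its value at infinity is $-\epsilon$, and the sum of its residues tends to one. The extra root multiplies the prefactor in (A1) by $|\epsilon|^{-N-1}$ and $\mathcal C$ by $|\epsilon|$, to leading order. The powers of $\epsilon$ thus agree on both sides of (A4). We obtain the previous expression with $\bar r=1$, and division by the norms gives (3.3).

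As a check, (3.3) gives $W=1/N$ between the ferromagnetic state and a one-magnon state, and $W=1/N^2$ between two different one-magnon states.

## APPENDIX B: PROOF OF LEMMA 2

Write $\mathsf F(z)=F(x_\lambda^{-1}(z))$. Its $j$-th derivative is $O(N^{-j})$ for $j\le2$. Put $\mathsf F_l=\mathsf F(l)$ and $y_l=x_\mu(\lambda_l)=l+\mathsf F_l$.

**1. Change of variables.** The function $\phi(u,v)=[x_\mu(u)-x_\mu(v)]/[N(u-v)]$ is bounded below by a positive constant and has bounded derivatives. From (3.4),

$$\mathcal Q=N^{-\sigma^2}\mathcal Q_0(I)\,\exp\Big[-\iint\ln\phi\,d\nu\,d\nu\Big]\prod_l\frac{x_\mu'(\lambda_l)}{x_\lambda'(\lambda_l)},$$

$$\mathcal Q_0(I)=\Delta(I)^2\Delta(y)^2\prod_l\Big[\frac{\sin\pi y_l}{\pi\prod_j(y_l-I_j)}\Big]^2.$$

By (2.4) and $x_\mu'-x_\lambda'=O(1)$, we have $\mathcal Q\asymp N^{-\sigma^2}\mathcal Q_0(I)$.

**2. The filled sea.** Let $I^0=\{1,\dots,n'\}$ and $\Delta_n=\Delta(1,\dots,n)=\prod_{l\le n}\Gamma(l)$. For $I=I^0$ the last bracket equals $\pm1/[\Gamma(y_l)\Gamma(n'+1-y_l)]$.

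Let $\Psi=\Gamma'/\Gamma$. Since $(\mathsf F_l-\mathsf F_{l'})/(l-l')=O(1/N)$,

$$\ln\Delta(y)=\ln\Delta_n+\sum_l\mathsf F_l\,[\Psi(l)-\Psi(n+1-l)]+O(1).$$

For bounded $b$, and away from the poles,

$$\ln|\Gamma(l+b)|=\ln\Gamma(l)+b\Psi(l)+\frac{b^2}{2l}+O(l^{-2}).$$

Regularity of $X$ keeps all our arguments away from the poles. The terms linear in $\mathsf F_l\Psi$ cancel, leaving

$$\ln\mathcal Q_0(I^0)=2\ln\frac{\Delta_{n'}}{\Delta_n}-2\sigma\sum_{l\le n}\Psi(l)-\sum_l\Big[\frac{\mathsf F_l^2}l+\frac{(\sigma-\mathsf F_l)^2}{n+1-l}\Big]+O(1).$$

We have $\sum_{l\le n}\Psi(l)=n\ln n-n+O(1)$. By Stirling's formula, the first two terms add up to $\sigma^2\ln N+O(1)$. The Lipschitz bound on $\mathsf F$ then gives

$$N^{-\sigma^2}\mathcal Q_0(I^0)\asymp N^{-t_+^2-t_-^2}.\tag{B1}$$

**3. Particles and holes.** Let $\hat p$ run over $I\setminus I^0$ and $\hat h$ over $I^0\setminus I$. There are $O(\sqrt N)$ of each. With $U(z)=\prod_l(z-y_l)/\prod_{j\le n'}(z-j)$, cancellation of common factors gives

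$$\frac{\mathcal Q_0(I)}{\mathcal Q_0(I^0)}=\Big(\det\frac1{\hat p-\hat h}\Big)^2\prod_{\hat p}U(\hat p)^{-2}\prod_{\hat h}\big(\mathrm{Res}_{\hat h}U\big)^2.\tag{B2}$$

The pairs fall into three groups: those of $Y_+$, those of $Y_-$, and the $k$ pairs of $X$. In Cauchy's product formula for the determinant, two pairs from different groups contribute the factor

$$\Big|\frac{(\hat p-\hat p')(\hat h-\hat h')}{(\hat p-\hat h')(\hat h-\hat p')}\Big|=1+O\Big(\frac{|\hat p-\hat h|\,|\hat p'-\hat h'|}{N^2}\Big).$$

Since $\sum|\hat p-\hat h|=O(N)$, the determinant factorizes over the groups up to a factor $\asymp1$. The third group contributes $\asymp N^{-k}$.

Let $z$ be one of the $\hat p,\hat h$. Regularity gives $|z-l-\mathsf F(z)|\ge c(1+|z-l|)$ for $1\le l\le n$. Therefore

$$\prod_l(z-y_l)=\prod_l[z-l-\mathsf F(z)]\;\exp\Big[G(z)+O\Big(\frac{\ln N}N\Big)\Big],\qquad G(z)=\sum_l\frac{\mathsf F(z)-\mathsf F_l}{z-l}.\tag{B3}$$

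A term with $l=z$ is read as a derivative. We have $G'=O(1/N)$, and particles and holes enter (B2) with opposite powers. All the exponentials in (B3) together thus give a factor $\asymp1$, and we omit them.

Put $t(z)=\sigma-\mathsf F(z)$. For $\hat p=n'+1+\alpha$ and $\hat h=n'-\beta$ with $\alpha,\beta\ge0$, what remains of $|U(\hat p)|^{-1}$ and $|\mathrm{Res}_{\hat h}U|$ is

$$\frac{\Gamma(\hat p)}{\Gamma(\hat p-\mathsf F(\hat p))}\,\frac{|\Gamma(\alpha+1+t(\hat p))|}{\alpha!}\qquad\text{and}\qquad\frac{\Gamma(\hat h-\mathsf F(\hat h))}{\Gamma(\hat h)}\,\frac1{\beta!\,|\Gamma(t(\hat h)-\beta)|}.\tag{B4}$$

Particles to the left of the sea and the pairs of $Y_-$ are treated by the reflection $z\to n'+1-z$, which exchanges $t_+$ and $t_-$.

For the pairs of $X$, the two expressions in (B4) are $\asymp N^\sigma$ and $\asymp N^{-\sigma}$. Here we use that $t(\hat h)$ stays away from the integers. These pairs contribute $\asymp N^{-2k}$ to (B2).

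For the pairs of $Y_+$, the numbers $\alpha,\beta$ are the Frobenius coordinates, and $|t(\hat p)-t_+|\le C(\alpha+1)/N$. Replace the first fractions in (B4) by $n^{\pm\mathsf F_n}$, and replace $t(\hat p),t(\hat h)$ by $t_+$. For a particle, the logarithm changes in modulus by

$$|t(\hat p)-t_+|\,\ln\frac N{\alpha+1}+O\Big(\frac{\alpha+1}N\Big).$$

The same estimate holds for a hole, by the reflection formula for $\Gamma$. The total change is $O(1+\mathcal E(Y_+))$, and the powers of $n$ cancel in pairs.

The remaining factors combine with the Cauchy determinant of the group to

$$\det\Big[\frac{\Gamma(t_++\alpha_i+1)}{\Gamma(t_+-\beta_j)\,\alpha_i!\,\beta_j!\,(\alpha_i+\beta_j+1)}\Big]=\det\big[s_{(\alpha_i|\beta_j)}(1^{t_+})\big]=s_{Y_+}(1^{t_+}).$$

The last equality is Giambelli's formula [17]. The group $Y_-$ gives $s_{Y_-}(1^{t_-})$ in the same way. Together with (B1) this proves (3.7). ∎
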